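\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bU}{\dot{\mathbf{U}}}
\newcommand{\sVec}{\mathrm{sVec}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}

\title{An Elementary Proof of Howe Duality of Type P}
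\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Howe duality between $\fp(m)$ and $\fp(n)$ due to
Davidson, Kujawa, and Muth, in its classical, finitary, and categorical forms.
The first fundamental theorem of invariant theory for $\fp(n)$ is proved along
the way, using a Taylor expansion at one point and the commutator of a
Laplacian with a quadratic form.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Fix a field $\kk$ of characteristic zero. The Lie superalgebra $\fp(n)$ of type
$P$ consists of the endomorphisms of $V_n=\kk^{n|n}$ which preserve an odd,
nondegenerate, supersymmetric form. If $Y_m$ is a purely even space of dimension
$m$, then $\fp(n)$ acts on the symmetric superalgebra $S(Y_m\otimes V_n)$.
Davidson, Kujawa, and Muth \cite{DKM} found a commuting action of $\fp(m)$ and
proved that the two actions form a Howe duality. Neither action is semisimple,
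and their argument passes through the diagrammatic categories of \cite{Webs}.
In this paper the duality is proved by a direct calculation with polynomials.

\subsection{Main Results}
Two subalgebras of a superalgebra are called \emph{mutually centralizing} if each
is the graded centralizer of the other. Write $\mathcal{WC}(Y_m\otimes V_n)$ for
the Weyl--Clifford superalgebra, which is generated by the multiplication
operators and partial derivatives on $S(Y_m\otimes V_n)$. The main theorem of
\cite{DKM} reads as follows.

\begin{ThmA}
Let $m,n\geq 1$. The homomorphisms
\[
U(\fp(m))\xrightarrow{\ \theta'\ }\mathcal{WC}(Y_m\otimes V_n)
\xleftarrow{\ \theta\ }U(\fp(n))
\]
given by \eqref{E:thetaprime} and \eqref{E:theta} have mutually centralizing
images.
\end{ThmA}

We also recover the three companion theorems of \cite{DKM}, again for all
$m,n\geq1$. They concern the idempotent form $\dot U(\fp(n))$ and the
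supercategory $\bU(\fp(n))$, which are recalled in Section~\ref{SS:Udot}.

\begin{ThmB}
The images of $\dot U(\fp(m))$ and $\dot U(\fp(n))$ are mutually centralizing in
the superalgebra of finite rank endomorphisms of $S(Y_m\otimes V_n)$.
\end{ThmB}

\begin{ThmC}
The simultaneous weight spaces of $S(Y_m\otimes V_n)$ form a representation
$F:\bU(\fp(m))\boxtimes\bU(\fp(n))\to\sVec$ with the double centralizer property.
\end{ThmC}

\begin{ThmD}
The $\fp(m)$-weight spaces of $S(Y_m\otimes V_n)$ define a full and essentially
surjective functor from $\bU(\fp(m))$ to the full subcategory of
$\fp(n)$-modules whose objects are zero and the modules
$S^{d_1}(V_n)\otimes\dots\otimes S^{d_m}(V_n)$.
\end{ThmD}

The difficulty in Theorem~A lies in the first fundamental theorem for $\fp(n)$,
which says that the invariant polynomials in vectors and covectors are generated
by the quadratic ones. Our contribution is an elementary proof of this fact
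(Theorem~\ref{T:FFT}). We adjoin one more vector and one more covector, which
carry an even quadratic invariant $\alpha$ and an odd quadratic invariant
$\beta$. Given an invariant $f$, induction on $n$ and a Taylor expansion show
that $\beta\alpha^Nf$ is a polynomial in quadratic invariants for some $N$. The
factor $\beta\alpha^N$ is then removed by differentiating. This gives one half of
Theorem~A, and a Fourier transform gives the other. Theorems~B, C, and D follow
from Theorem~A by linear algebra. The only outside results we use are the
standard presentation and basis of the Weyl--Clifford superalgebra and, for
Theorem~B, the PBW theorem.

\subsection{Earlier Work}
The first fundamental theorem for $\fp(n)$ is due to Sergeev
\cite[Section~1.4]{Sergeev}. His proof is also an induction on $n$. It decomposes
the polynomial algebra by super Schur--Weyl duality, analyzes typical
$\gl(n|n)$-modules, and constructs highest weight vectors. Deligne, Lehrer, and
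Zhang \cite{DLZ}, following an idea of Atiyah, Bott, and Patodi \cite{ABP}, use
the geometry of superschemes to reduce it to the corresponding theorem for the
general linear supergroup. The proof below needs neither Schur--Weyl duality nor
the fundamental theorem for any other group, and it uses no supergroups or
highest weight theory.

In \cite{DKM} the invariants are obtained from the fullness of the web functor of
\cite{Webs}, a statement which contains the tensor form of the first fundamental
theorem. The proofs of Theorems~B, C, and D given there also draw on relations
among webs, an explicit intertwining map, and a presentation of $U(\fp(n))$. We
need none of these. In particular, we do not reprove that presentation or the
accompanying Kostant $\Z$-form. Merino and Salmasian \cite{MS} later classified
the reductive dual pairs in real and complex orthosymplectic supergroups, among
them the pair of type $P$, and used the classification to prove a double
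commutant theorem for the irreducible ones.

Several of our tools are classical. Passing from invariant polynomials to
differential operators by taking symbols is Howe's method \cite{Howe}. The
partial Fourier transform and the $\mathfrak{sl}(2)$ relation between a Laplacian
and a quadratic form are standard in the same theory. Induction on the dimension
appears, together with the Capelli identity, in Weyl's treatment of the
orthogonal group \cite{Weyl}. Removing an auxiliary vector with a power of the
Laplacian is the algebraic form of averaging over a sphere, and is in the spirit
of Cayley's $\Omega$-process. To our knowledge the way these are combined in
Section~\ref{S:Invariants} is new.

\section{The Lie Superalgebra of Type P}

\subsection{Preliminaries}
All spaces and algebras are $\Z_2$-graded, brackets are supercommutators, and
homomorphisms of modules need not be even. Derivations, including partial
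derivatives in odd variables, act from the left and obey the sign rule. We write
$M^{\fg}$ for the subspace of a $\fg$-module $M$ which is annihilated by $\fg$.

\subsection{Definition of \texorpdfstring{$\fp(n)$}{p(n)}}
Let $V_n$ have even basis vectors $v_1,\dots,v_n$ and odd basis vectors
$v_{-1},\dots,v_{-n}$, and let $e_{k,l}\in\gl(V_n)$ be the matrix units. Then
$\fp(n)$ is spanned by the even elements $a_{ij}$ and the odd elements $b_{ij}$
and $c_{ij}$, where $1\leq i,j\leq n$ and
\[
a_{ij}=e_{i,j}-e_{-j,-i},\qquad
b_{ij}=e_{i,-j}+e_{j,-i},\qquad
c_{ij}=e_{-i,j}-e_{-j,i}.
\]
The $a_{ij}$ span a copy of $\gl(n)$, and weights are taken with respect to
$a_{11},\dots,a_{nn}$. The elements with $i,j<n$ span a copy of $\fp(n-1)$, with
$\fp(0)=0$.

\subsection{The Weyl--Clifford Superalgebra}
Choose a basis $u_1,\dots,u_m$ of $Y_m$. The algebra $\cS=S(Y_m\otimes V_n)$ is
the free supercommutative algebra on the even variables $x_{ri}=u_r\otimes v_i$
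and the odd variables $\xi_{ri}=u_r\otimes v_{-i}$. We call $r$ the \emph{row}
and $i$ the \emph{column} of such a variable. Put
\[
y_{ri}=\partial/\partial x_{ri},\qquad \eta_{ri}=\partial/\partial\xi_{ri}.
\]
The algebra $\cW=\cW_{m,n}=\mathcal{WC}(Y_m\otimes V_n)$ is generated by the
operators $x_{ri},\xi_{ri},y_{ri},\eta_{ri}$. Its defining relations say that
$[y_{ri},x_{ri}]=[\eta_{ri},\xi_{ri}]=1$ and that all other pairs of generators
supercommute. It has a basis of \emph{normally ordered} monomials, in which the
letters $x,\xi$ stand to the left of the letters $y,\eta$. See
\cite[Chapter~5]{CW}.

The natural action of $\fp(n)$ on $\cS$ is the homomorphism
$\theta=\theta_{m,n}:U(\fp(n))\to\cW_{m,n}$ with
\begin{equation}\label{E:theta}
\begin{aligned}
\theta(a_{ij})&=\textstyle\sum_r(x_{ri}y_{rj}-\xi_{rj}\eta_{ri}),\\
\theta(b_{ij})&=\textstyle\sum_r(x_{ri}\eta_{rj}+x_{rj}\eta_{ri}),\\
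\theta(c_{ij})&=\textstyle\sum_r(\xi_{ri}y_{rj}-\xi_{rj}y_{ri}).
\end{aligned}
\end{equation}
Let $X\in\fp(n)$ act on $\cW$ by $[\theta(X),-]$. The centralizer of $\im\theta$
is then $\cW^{\fp(n)}$.

Filter $\cW$ by giving every generator degree one. The associated graded algebra
$\cP=\cP_{m,n}$ is the free supercommutative algebra on the symbols of the
generators, which we denote by the same letters. Bracketing \eqref{E:theta} with
the generators shows that $\fp(n)$ acts on $\cP$ by the derivations
\begin{equation}\label{E:action}
\begin{aligned}
a_{ij}&=\textstyle\sum_r\bigl(x_{ri}\partial_{x_{rj}}
 +\eta_{ri}\partial_{\eta_{rj}}-y_{rj}\partial_{y_{ri}}
 -\xi_{rj}\partial_{\xi_{ri}}\bigr),\\
b_{ij}&=\textstyle\sum_r\bigl(x_{ri}\partial_{\xi_{rj}}
 +x_{rj}\partial_{\xi_{ri}}-\eta_{ri}\partial_{y_{rj}}
 -\eta_{rj}\partial_{y_{ri}}\bigr),\\
c_{ij}&=\textstyle\sum_r\bigl(\xi_{ri}\partial_{x_{rj}}
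 -\xi_{rj}\partial_{x_{ri}}+y_{rj}\partial_{\eta_{ri}}
 -y_{ri}\partial_{\eta_{rj}}\bigr).
\end{aligned}
\end{equation}

\section{Invariant Polynomials}\label{S:Invariants}

\subsection{Quadratic Invariants}
Write $x_r\cdot y_s=\sum_i x_{ri}y_{si}$, and similarly for the other letters.
Let $\cQ=\cQ_{m,n}$ be the unital subalgebra of $\cP$ generated by the elements
\[
\alpha_{rs}=x_r\cdot y_s+\xi_r\cdot\eta_s,\qquad
\beta_{rs}=y_r\cdot\eta_s+y_s\cdot\eta_r,\qquad
\gamma_{rs}=x_r\cdot\xi_s-x_s\cdot\xi_r
\]
for $1\leq r,s\leq m$. The aim of this section is to show that
$\cP^{\fp(n)}=\cQ$.

\begin{lemma}\label{L:quadratic}
There are no nonzero invariants of odd degree in $\cP$. The invariants of degree
two are the linear combinations of the $\alpha_{rs}$, $\beta_{rs}$, and
$\gamma_{rs}$.
\end{lemma}

\begin{proof}
The element $\sum_i a_{ii}$ acts by $1$ on the letters $x,\eta$ and by $-1$ on
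the letters $y,\xi$. Each monomial of an invariant therefore has equally many
letters of the two kinds, which proves the first claim.

Under $\gl(n)$, each of $x_r,\eta_r$ spans a copy of the natural module and each
of $y_r,\xi_r$ spans a copy of its dual. Since only scalar matrices commute with
$\gl(n)$, the $\gl(n)$-invariants of degree two are the linear combinations of
the dot products in the following table. The other two columns come from
\eqref{E:action}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|}
\hline
q & b_{ij}q & c_{ij}q\\ \hline\hline
x_r\cdot y_s & -x_{ri}\eta_{sj}-x_{rj}\eta_{si} & \xi_{ri}y_{sj}-\xi_{rj}y_{si}\\
\xi_r\cdot\eta_s & x_{ri}\eta_{sj}+x_{rj}\eta_{si} & -\xi_{ri}y_{sj}+\xi_{rj}y_{si}\\
y_r\cdot\eta_s & -\eta_{ri}\eta_{sj}-\eta_{rj}\eta_{si} & y_{ri}y_{sj}-y_{rj}y_{si}\\
x_r\cdot\xi_s & x_{ri}x_{sj}+x_{rj}x_{si} & \xi_{ri}\xi_{sj}-\xi_{rj}\xi_{si}\\ \hline
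\end{array}
\]
In those two columns the first and second lines cancel, the third line is
skew-symmetric in $r,s$, and the fourth is symmetric in $r,s$. Hence
$\alpha_{rs},\beta_{rs},\gamma_{rs}$ are invariant. Conversely, if $b_{11}$ kills
\[
\sum_{r,s}\bigl(A_{rs}\,x_r\cdot y_s+A'_{rs}\,\xi_r\cdot\eta_s
+B_{rs}\,y_r\cdot\eta_s+C_{rs}\,x_r\cdot\xi_s\bigr),
\]
then the table shows that $A=A'$, that $B$ is symmetric, and that $C$ is
skew-symmetric.
\end{proof}

\subsection{Two Differential Operators}
For each row $r$, let $E_r$ be the Euler operator on $\cP$, which multiplies a
monomial by its degree in the $4n$ variables of that row. Set
\[
\Delta_r=\sum_i\bigl(\partial_{x_{ri}}\partial_{y_{ri}}
 +\partial_{\xi_{ri}}\partial_{\eta_{ri}}\bigr),\qquad
\sigma_r=\sum_i\bigl(\xi_{ri}\partial_{y_{ri}}+x_{ri}\partial_{\eta_{ri}}\bigr).
\]

\begin{lemma}\label{L:operators}
The operators $\Delta_r$ and $\sigma_r$ preserve both $\cP^{\fp(n)}$ and $\cQ$.
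Moreover, $\sigma_r(\alpha_{rr})=0$, $\sigma_r(\beta_{rr})=2\alpha_{rr}$, and
\begin{equation}\label{E:sl2}
\Delta_r(\alpha_{rr}f)-\alpha_{rr}\Delta_r(f)=E_r(f)
\qquad\text{for all } f\in\cP.
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $r$. Bracketing with $\Delta$ sends $x_i,y_i,\xi_i,\eta_i$ to
$\partial_{y_i},\partial_{x_i},-\partial_{\eta_i},\partial_{\xi_i}$,
respectively. Making these replacements in the coefficients of \eqref{E:action}
gives zero on each line, so $\Delta$ commutes with $\fp(n)$. The odd derivation
$\sigma$ sends $y_i\mapsto\xi_i$ and $\eta_i\mapsto x_i$ and kills the other
generators. Its bracket with each derivation in \eqref{E:action} vanishes on the
generators, hence everywhere. Thus both operators preserve $\cP^{\fp(n)}$.

By Lemma~\ref{L:quadratic} the derivation $\sigma$ maps the generators of $\cQ$
into $\cQ$, so it preserves $\cQ$. Now let $q_1,\dots,q_k$ be generators of
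$\cQ$. As $\Delta$ has order two, the Leibniz rule writes
$\Delta(q_1\cdots q_k)$ as a linear combination of terms $\Delta(q_u)$ and
$\Delta(q_uq_w)$, each multiplied by the remaining factors. These terms are
invariants of degree zero or two, so they lie in $\cQ$ by
Lemma~\ref{L:quadratic}. Hence $\Delta$ preserves $\cQ$.

Finally, $\sigma(\alpha)=x\cdot\xi-\xi\cdot x=0$ and
$\sigma(\beta)=2(\xi\cdot\eta+y\cdot x)=2\alpha$, while \eqref{E:sl2} is the sum
over $i$ of the identities
\[
[\partial_{x_i}\partial_{y_i},x_iy_i]=x_i\partial_{x_i}+y_i\partial_{y_i}+1,\qquad
[\partial_{\xi_i}\partial_{\eta_i},\xi_i\eta_i]
=\xi_i\partial_{\xi_i}+\eta_i\partial_{\eta_i}-1. \qedhere
\]
\end{proof}

\subsection{An Auxiliary Row}
Let $n\geq1$. Define $\cQ^+\subseteq\cP^+$ in the same way as $\cQ\subseteq\cP$,
but with rows $0,1,\dots,m$. The two lemmas above apply to these algebras as
well. Let
\[
\ev:\cP^+\to\cP
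\]
be the algebra homomorphism which is the identity on $\cP$, sends $x_{0n}$ and
$y_{0n}$ to $1$, and sends the other variables of row $0$ to zero. Put
$\alpha=\alpha_{00}$ and $\beta=\beta_{00}$. Then $\ev(\alpha)=1$,
$\ev(\beta)=0$, and, for $r\geq1$,
\begin{equation}\label{E:lastcolumn}
\ev(\alpha_{r0})=x_{rn},\quad \ev(\alpha_{0r})=y_{rn},\quad
\ev(\gamma_{0r})=\xi_{rn},\quad \ev(\beta_{0r})=\eta_{rn}.
\end{equation}

The next lemma rests on the fact that $\fp(n)$ and $E_0$ move the point of
evaluation in every direction except a single odd one.

\begin{lemma}\label{L:vanishing}
Let $g\in\cP^+$ be an invariant which is homogeneous in the variables of row $0$.
If $\ev(g)=0$, then $\beta g=0$.
\end{lemma}

\begin{proof}
We drop the row index $0$. Regard elements of $\cP^+$ as polynomials in
\[
x_i-\delta_{in},\quad y_i-\delta_{in},\quad \xi_i,\quad \eta_i
\qquad(1\leq i\leq n)
\]
with coefficients in $\cP$, and call the degree in these variables the
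\emph{order}. Suppose that $\beta g\neq0$, and let $h$ be its nonzero component
of lowest order. Since $\ev(\beta)=\ev(g)=0$, the order of $h$ is at least two.

The element $\beta g$ is killed by $a_{ij}$, $b_{ij}$, $c_{ij}$, and $E_0-k$,
where $k$ is its degree in row $0$. Each of these operators $X$ is the sum of an
operator which preserves the order and an operator $X'$ which lowers it by one.
The latter is found by keeping only the derivatives in row $0$ and applying
$\ev$ to their coefficients. By \eqref{E:action},
\begin{align*}
a_{ij}'&=\delta_{in}\partial_{x_j}-\delta_{jn}\partial_{y_i},
& b_{ij}'&=\delta_{in}\partial_{\xi_j}+\delta_{jn}\partial_{\xi_i},\\
(E_0-k)'&=\partial_{x_n}+\partial_{y_n},
& c_{ij}'&=\delta_{jn}\partial_{\eta_i}-\delta_{in}\partial_{\eta_j}.
\end{align*}
The terms of lowest order in $X(\beta g)=0$ give $X'h=0$. The span of the
displayed operators contains every partial derivative of row $0$ except
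$\partial_{\eta_n}$. Since $\eta_n^2=0$, it follows that $h\in\cP+\eta_n\cP$.
Thus $h$ has order at most one, a contradiction.
\end{proof}

\subsection{The First Fundamental Theorem}

\begin{theorem}\label{T:FFT}
For all $m\geq1$ and $n\geq0$, we have $\cP_{m,n}^{\fp(n)}=\cQ_{m,n}$.
\end{theorem}

\begin{proof}
Lemma~\ref{L:quadratic} gives $\cQ\subseteq\cP^{\fp(n)}$. We prove the reverse
inclusion by induction on $n$. When $n=0$ both sides equal $\kk$. Let $n\geq1$,
and let $f\in\cP$ be a nonzero invariant which is homogeneous of degree $d$. Then
$d$ is even.

\emph{Step 1: $f=\ev(q)$ for some $q\in\cQ^+$.}
The algebra $\cP$ is the tensor product of $\cP_{m,n-1}$ and the polynomial
algebra on the variables of column $n$, and $\fp(n-1)$ acts trivially on the
second factor. By induction, $f$ is a polynomial in the generators of
$\cQ_{m,n-1}$ and the variables of column $n$. Each generator of $\cQ_{m,n-1}$
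differs from the corresponding generator of $\cQ$ by a polynomial in column $n$.
The algebra $\ev(\cQ^+)$ contains $\cQ$, and by \eqref{E:lastcolumn} it contains
the variables of column $n$. It therefore contains $f$.

\emph{Step 2: $\beta\alpha^Nf\in\cQ^+$ for some $N\geq0$.}
Write $q$ as a linear combination of products of the generators of $\cQ^+$. Each
product is homogeneous in every row and has even total degree. Since $\ev$
preserves the total degree in rows $1,\dots,m$, we may discard the products for
which this degree is not $d$. The remaining ones have even degree in row $0$.
Multiplying them by powers of $\alpha$ does not change $\ev(q)$, so we may assume
that they all have the same degree $2N$ in row $0$. Now Lemma~\ref{L:vanishing}
applies to $g=\alpha^Nf-q$ and gives $\beta\alpha^Nf=\beta q\in\cQ^+$.

\emph{Step 3: $\alpha_{rr}f\in\cQ$ for $1\leq r\leq m$.}
As $f$ does not involve row $0$, Lemma~\ref{L:operators} gives
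$\sigma_0(\beta\alpha^Nf)=2\alpha^{N+1}f$, and \eqref{E:sl2} gives
$\Delta_0(\alpha^kf)=k(k-1)\alpha^{k-1}f$ by induction on $k\geq1$. Both
operators preserve $\cQ^+$, so
\[
\Delta_0^N\sigma_0(\beta\alpha^Nf)=2\,(N+1)!\,N!\,\alpha f
\]
lies in $\cQ^+$. Substituting the variables of row $r$ for those of row $0$ maps
$\cQ^+$ into $\cQ$ and maps $\alpha f$ to $\alpha_{rr}f$.

\emph{Step 4: $f\in\cQ$.}
The conclusion of Step~3 holds for every homogeneous invariant, and so it holds
for $\Delta_r(f)$ as well as for $f$. By \eqref{E:sl2}, and because $\Delta_r$
preserves $\cQ$,
\[
d\,f=\sum_{r=1}^mE_r(f)
=\sum_{r=1}^m\bigl(\Delta_r(\alpha_{rr}f)-\alpha_{rr}\Delta_r(f)\bigr)\in\cQ.
\]
If $d>0$ we divide by $d$, and if $d=0$ then $f$ is a scalar.
\end{proof}

\section{Classical Howe Duality}

\subsection{The Action of \texorpdfstring{$\fp(m)$}{p(m)}}
The assignments
\[
x_{ir}\mapsto y_{ri},\qquad y_{ir}\mapsto-x_{ri},\qquad
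\xi_{ir}\mapsto\xi_{ri},\qquad \eta_{ir}\mapsto\eta_{ri}
\]
respect the defining relations, so they define an isomorphism
$\Phi_{m,n}:\cW_{n,m}\to\cW_{m,n}$. It exchanges rows with columns and is the
Fourier transform in the even variables. Define the homomorphism
\[
\theta'=\theta'_{m,n}=\Phi_{m,n}\circ\theta_{n,m}:U(\fp(m))\to\cW_{m,n}.
\]
From \eqref{E:theta}, with the products now taken in $\cW$,
\begin{equation}\label{E:thetaprime}
\begin{aligned}
\theta'(a_{rs})&=-(x_s\cdot y_r+\xi_s\cdot\eta_r)-n\delta_{rs},\\
\theta'(b_{rs})&=y_r\cdot\eta_s+y_s\cdot\eta_r,\\
\theta'(c_{rs})&=x_r\cdot\xi_s-x_s\cdot\xi_r.
\end{aligned}
\end{equation}
This is the action of $\fp(m)$ considered in \cite{DKM}, up to adding the same
integer to every $\theta'(a_{rr})$. Such a change merely relabels the weight
spaces, and has no effect on Theorems~A--D.

\subsection{Proof of Theorem A}
The span of the letters $x,\xi$ and the span of the letters $y,\eta$ are
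$\fp(n)$-submodules of $\cW$, and each generates a supercommutative subalgebra.
Hence normal ordering is an isomorphism of $\fp(n)$-modules $\cP\to\cW$. The
operators in \eqref{E:thetaprime} are the normal orderings of the invariants
$-\alpha_{sr}-n\delta_{rs}$, $\beta_{rs}$, and $\gamma_{rs}$. Therefore
$\im\theta'\subseteq\cW^{\fp(n)}$.

Conversely, let $w\in\cW^{\fp(n)}$ be nonzero. Its leading symbol is invariant,
so by Theorem~\ref{T:FFT} it is a homogeneous polynomial in the leading symbols
of the operators \eqref{E:thetaprime}. Subtracting from $w$ the same polynomial
in those operators leaves an invariant of smaller filtration degree. By induction
on this degree, $w\in\im\theta'$. Thus, for all $m,n\geq1$,
\begin{equation}\label{E:half}
\text{the centralizer of $\im\theta_{m,n}$ in $\cW_{m,n}$ is $\im\theta'_{m,n}$.}
\end{equation}

The automorphism $\Phi_{m,n}\Phi_{n,m}$ of $\cW_{m,n}$ negates the letters $x,y$
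and fixes the letters $\xi,\eta$. It multiplies each operator in \eqref{E:theta}
by $\pm1$, and so it preserves $\im\theta_{m,n}$. Consequently
\[
\Phi_{m,n}(\im\theta_{n,m})=\im\theta'_{m,n},\qquad
\Phi_{m,n}(\im\theta'_{n,m})=\im\theta_{m,n}.
\]
Exchange $m$ and $n$ in \eqref{E:half} and apply $\Phi_{m,n}$. The result is that
the centralizer of $\im\theta'_{m,n}$ is $\im\theta_{m,n}$. \qed

\section{Categorical and Finitary Howe Dualities}

\subsection{The Category \texorpdfstring{$\bU(\fp(n))$}{Udot(p(n))}}\label{SS:Udot}
The supercategory $\bU(\fp(n))$ of \cite{DKM} has the weights $\lambda\in\Z^n$ as
its objects. Its morphisms are generated by arrows
$X1_\lambda:\lambda\to\lambda+\operatorname{wt}(X)$, where $X$ is one of the root
vectors
\begin{equation}\label{E:generators}
\tfrac12b_{11},\qquad a_{i,i+1},\quad a_{i+1,i},\quad b_{i,i+1},\quad c_{i,i+1}
\qquad(1\leq i<n).
\end{equation}
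The relations are a list of commutator identities satisfied by these matrices,
with $a_{ii}1_\lambda$ read as $\lambda_i1_\lambda$. The arguments below apply to
any such list, so we need not reproduce it or know that it is complete. The
algebra $\dot U(\fp(n))$ is the direct sum of all the morphism spaces.

A $\fp(n)$-module which is the direct sum of its integral weight spaces is a
$\dot U(\fp(n))$-module, with $1_\lambda$ acting as the projection onto the
$\lambda$-weight space. The elements \eqref{E:generators} and the $a_{ii}$
generate $\fp(n)$, and this has two consequences for such modules. First, the
morphisms $\lambda\to\mu$ act by exactly the operators $1_\mu u1_\lambda$ with
$u\in U(\fp(n))$. Second, a linear map is a $\dot U(\fp(n))$-homomorphism if and
only if it is a $\fp(n)$-homomorphism.

The monomials in $\cS$ have integral weights for both $\fp(m)$ and $\fp(n)$, and
the two actions supercommute. Let $F(\lambda,\mu)$ be the subspace of $\cS$ of
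$\fp(m)$-weight $\lambda$ and $\fp(n)$-weight $\mu$, and let $F(u\otimes u')$ be
the action of $u'$ followed by that of $u$. This defines a functor
\[
F:\bU(\fp(m))\boxtimes\bU(\fp(n))\to\sVec
\]
to superspaces; see \cite{BE} for the terminology of supercategories. The
\emph{double centralizer property} for $F$ means that every supernatural
transformation $F(\lambda,-)\Rightarrow F(\lambda',-)$ is induced by a morphism
$\lambda\to\lambda'$, and likewise with the two arguments exchanged.

\subsection{Homomorphisms Between Weight Spaces}
Let $(\fg,\fg')$ be either ordering of the pair $\fp(n),\fp(m)$. Write
$\cS^\lambda$ for the $\fg'$-weight spaces of $\cS$, which are $\fg$-submodules.
Define subspaces $T^\pm\subset\cW$ and a vector $v\in\cS$ as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|}
\hline
\fg & \text{basis of }T^+ & \text{basis of }T^- & v\\ \hline\hline
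\fp(n) & x_{ri},\ \xi_{ri} & y_{ri},\ \eta_{ri} & 1\\
\fp(m) & x_{ri},\ \eta_{ri} & y_{ri},\ \xi_{ri} & \prod_{r,i}\xi_{ri}\\ \hline
\end{array}
\]
In both cases $T^+$ and $T^-$ are stable under bracketing with $\fg$; the second
case follows from the first by applying $\Phi_{m,n}$. Also in both cases
$T^-v=0$, and $p\mapsto pv$ identifies $S(T^+)$ with $\cS$. Under this
identification the basis of $T^-$ acts by the partial derivatives.

Put $\cS_d=S^d(T^+)v$. The element $z=\sum_k a_{kk}$ of $\fg'$ acts on $\cS_d$ by
$-d-mn$ in the first case and by $d-mn$ in the second. So the finite-dimensional
spaces $\cS_d$ are the eigenspaces of $z$. In particular they are
$\fg$-submodules, and each is the direct sum of finitely many of the
$\cS^\lambda$.

\begin{proposition}\label{P:full}
Every $\fg$-homomorphism $\cS^\lambda\to\cS^\mu$ is the action of a morphism
$\lambda\to\mu$ in $\bU(\fg')$.
\end{proposition}

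\begin{proof}
Choose $d,e$ with $\cS^\lambda\subseteq\cS_d$ and $\cS^\mu\subseteq\cS_e$, and
extend the given map by zero on the other weight spaces to a $\fg$-homomorphism
$\varphi:\cS_d\to\cS_e$. Differentiation is a perfect pairing between $S^d(T^-)$
and $S^d(T^+)$. Restriction of operators is therefore a bijection
\[
S^e(T^+)\,S^d(T^-)\longrightarrow\Hom_\kk(\cS_d,\cS_e).
\]
The source is a $\fg$-submodule of $\cW$, and restriction commutes with the
action of $\fg$. Hence the unique preimage of $\varphi$ centralizes $\fg$. By
Theorem~A it is the image of some $u\in U(\fg')$, and the given map is
$1_\mu u1_\lambda$.
\end{proof}

\subsection{Proofs of Theorems B, C, and D}

\begin{proof}[Proof of Theorem D]
Take $\fg=\fp(n)$. By \eqref{E:thetaprime}, the space $\cS^\lambda$ consists of
the polynomials of degree $d_r=-\lambda_r-n$ in row $r$ for every $r$. It is
$S^{d_1}(V_n)\otimes\dots\otimes S^{d_m}(V_n)$ if all $d_r\geq0$, and is zero
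otherwise. The functor $\lambda\mapsto\cS^\lambda$ is thus essentially
surjective, and it is full by Proposition~\ref{P:full}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Take $\fg=\fp(n)$. A supernatural transformation
$F(\lambda,-)\Rightarrow F(\lambda',-)$ is the same thing as a
$\dot U(\fg)$-homomorphism $\cS^\lambda\to\cS^{\lambda'}$, that is, a
$\fg$-homomorphism. By Proposition~\ref{P:full} it comes from a morphism
$\lambda\to\lambda'$. Taking $\fg=\fp(m)$ gives the statement for the other
argument.
\end{proof}

\begin{proof}[Proof of Theorem B]
All weight spaces are finite-dimensional, so both idempotent forms act by
operators of finite rank, and their actions supercommute. Let $\varphi$ be a
finite rank endomorphism of $\cS$ which centralizes $\dot U(\fg)$. Then $\varphi$
is a $\fg$-homomorphism. By Proposition~\ref{P:full}, each of its components
$1_\mu\varphi1_\lambda:\cS^\lambda\to\cS^\mu$ lies in the image of
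$\dot U(\fg')$. It remains to show that only finitely many components are
nonzero.

The even part of $\fg'$ preserves each $\cS_d$, and an odd root vector maps
$\cS_d$ to $\cS_{d\pm2}$. By the PBW theorem, $U(\fg')$ is spanned by products of
basis vectors with at most $\ell=\dim\fg'_{\bar1}$ odd factors. So every element
of $U(\fg')$, and hence also $\varphi$, maps $\cS_d$ into
$\bigoplus_{e\geq d-2\ell}\cS_e$. On the other hand, the image of $\varphi$ lies
in the sum of finitely many $\cS_e$. Therefore $\varphi(\cS_d)=0$ for all large
$d$. Thus $\varphi$ is a finite sum of its components, and lies in the image of
$\dot U(\fg')$.
\end{proof}

\end{document}
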